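\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\lr}{l_{rad}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{center}
{\LARGE\bf On the radical idealizer chain of symmetric orders with a normal $p$-subgroup.}
\end{center}
\begin{center}
Claude\\
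Autonomous unpublished manuscript
\end{center}

{\small
{\sc Abstract}:
Let $\Lambda$ be a block of a $p$-adic group ring of a finite group $G$ with $|O_p(G)|=p^d$, or more generally a symmetric order with a normal subgroup of order $p^d$. Then the $n$-th order in the radical idealizer chain of $\Lambda$ is $(J(\Lambda)^n)^{\#}$ for all $n\le d$. For $\Z_pG$ with $|G|=p^d$ this fails for every $n>d$. The length of the chain of such a group ring is bounded from both sides in terms of characters. The bounds agree for Abelian groups and for metacyclic groups of odd order. The lower bound is also attained if the Jennings series has length 2, but in general the length exceeds it by an unbounded factor. One always has $(p-1)(d-1)+1\le \lr(\Z_pG)\le p^{d-1}$, and the extremal groups are classified.
}

\section{Introduction}

Let $R$ denote a discrete valuation ring with prime element $\pi$, residue characteristic $p>0$ and quotient field $K$ of characteristic $0$. Let $\Lambda$ be an $R$-order in a semisimple $K$-algebra $\A$. Put $\Lambda_0:=\Lambda$ and let $\Lambda_{n+1}:=\Id(J(\Lambda_n))$ be the two-sided idealizer of the Jacobson radical of $\Lambda_n$. This {\sf radical idealizer chain} (cf.\ \cite{BeZ}) stops at a hereditary order, the {\sf head order} of $\Lambda$. The number of proper inclusions is the {\sf radical idealizer length} $\lr(\Lambda)$.

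Building on Jacobinski's work \cite{Jac}, Nebe \cite{Neb1} determined the first two steps for an indecomposable, non-hereditary, symmetric order. One has $\Lambda_1=J(\Lambda)^{\#}$ and, unless $\Lambda_1$ is hereditary, $\Lambda_2=(J(\Lambda_1)^2)^{\#}$. She also classified the $p$-groups $G$ with $\lr(\Z_pG)\le 2$ and proved that
\begin{equation}\label{beta}
\lr(\Z_pG)=\beta(a):=(d-a)(p^a-p^{a-1})+p^{a-1}
\end{equation}
if $G$ is Abelian of order $p^d$ and exponent $p^a>1$. The chain has since been studied for blocks with cyclic defect group \cite{Neb2} and for certain orders in matrix algebras \cite{ENS}. We know of no earlier description of the third step for arbitrary $p$-groups, and of no length formula for a class of non-Abelian $p$-groups.

Our main result (Theorem \ref{main}) describes $d$ steps in place of two. If the symmetric order $\Lambda$ has a normal subgroup of order $p^d$ in the sense of Definition \ref{normal}, then
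$$\Lambda_n=(J(\Lambda)^n)^{\#}\quad\mbox{for all } n\le d .$$
This applies to all blocks of all finite groups, with $p^d=|O_p(G)|$. For $\Z_pG$ with a normal Sylow $p$-subgroup the range $n\le d$ is exact, and for general blocks $d$ cannot be replaced by the defect (Remark \ref{sharp}). The quotient $(J(\Lambda)^n)^{\#}/\Lambda$ is the $n$-th socle of $\A/\Lambda$, so the theorem is related to the results on iterated socles of commutative rings in \cite{GMT}, \cite{GKMP}, \cite{CGHPU}. These are not used here.

We then turn to the length for a group $G$ of order $p^d$. Theorem \ref{bounds} gives a lower bound $\ell(G)$ and an upper bound, both of which reduce to (\ref{beta}) for Abelian groups. The length equals $\ell(G)$ for all metacyclic groups of odd order (Theorem \ref{meta}). It also equals $\ell(G)$ for all groups with Jennings series of length 2, which for odd $p$ are the groups of class 2 and exponent $p$ (Theorem \ref{two}). Theorem \ref{extremal} gives the smallest and the largest length for each order $p^d$, together with all groups attaining them. These results suggest that $\lr(\Z_pG)=\ell(G)$ for every $p$-group. Theorem \ref{counter} shows that this is false for every $p$, even up to a constant factor. We do not obtain a formula for the length that is valid for all $p$-groups.

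\section{The radical idealizer chain}

We write $J_n:=J(\Lambda_n)$ and $J:=J_0$, and we use the following facts from \cite[Section 39]{Rei} and \cite[Section 2]{Neb1}. The radical of an order $\Gamma$ is its largest {\sf pro-nilpotent} ideal, that is, the largest ideal with a power in $\pi\Gamma$. For a central idempotent $\epsilon$ of $\A$ one has $J(\Gamma\epsilon)=J(\Gamma)\epsilon$. The radicals $J_0\subseteq J_1\subseteq\ldots$ ascend. A hereditary order contains all central idempotents of $\A$, and its radical is invertible. The left and right orders of a lattice $L$ are denoted by $O_l(L)$ and $O_r(L)$, so that $\Id(L)=O_l(L)\cap O_r(L)$.

The order $\Lambda$ is {\sf symmetric} if $\Lambda=\Lambda^{\#}$, where $L^{\#}$ denotes the dual of $L$ for a fixed non-degenerate, symmetric, associative form $\phi$ on $\A$. For a full two-sided ideal $L$ of such an order, associativity gives
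\begin{equation}\label{dual}
L^{\#}=\{x\in\A\mid Lx\subseteq\Lambda\}=\{x\in\A\mid xL\subseteq\Lambda\}.
\end{equation}

\begin{lemma}\label{product}
If $\Lambda$ is symmetric, then $J_0J_1\cdots J_{n-1}\subseteq\Lambda_n^{\#}$. In particular $\Lambda_n\subseteq (J^n)^{\#}$.
\end{lemma}

\begin{proof}
Since $J_i\Lambda_{i+1}\subseteq\Lambda_i$ for all $i$, we have $J_0\cdots J_{n-1}\Lambda_n\subseteq\Lambda$. Now use $\phi(\Lambda,1)\subseteq R$ and $J\subseteq J_i$.
\end{proof}

The next lemma is a non-commutative form of one inclusion in \cite[Lemma 2.12]{Neb1}, which is attributed there to \cite{CPW}.

\begin{lemma}\label{upper}
Let $\Gamma$ be the head order of $\Lambda$ and let $\epsilon_1,\ldots,\epsilon_s$ be the central primitive idempotents of $\A$. If $a_i\ge0$ and $J(\Gamma\epsilon_i)^{a_i}\subseteq\Lambda$ for all $i$, then $\lr(\Lambda)\le\max_i a_i$.
\end{lemma}

\begin{proof}
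Put $P:=J(\Gamma\epsilon_i)$ and suppose that $P^a\subseteq\Lambda_n$ with $a\geq 1$. Then $P^a$ is a pro-nilpotent ideal of $\Lambda_n$, so $P^a\subseteq J_n$. Since $J_n\subseteq J(\Gamma)$, both $P^{a-1}J_n$ and $J_nP^{a-1}$ lie in $P^a$. Hence $P^{a-1}\subseteq\Lambda_{n+1}$. By induction $\Gamma\epsilon_i\subseteq\Lambda_{a_i}$.
\end{proof}

\section{Filtrations of group rings}

We filter group rings by assigning weights to group elements, following Jennings \cite{Jen} and Lazard \cite{Laz}.

\begin{notation}\label{filt}
Let $Q$ be a finite $p$-group and let $Q=Q_1\ge Q_2\ge\ldots$ be normal subgroups, eventually trivial, with $[Q_i,Q_j]\le Q_{i+j}$ and $Q_i^p\le Q_{i+1}$. The {\sf weight} of $h\neq1$ is $w(h):=\max\{i\mid h\in Q_i\}$. Fix an integer $s\ge1$. For $H\le Q$ and $n\in\Z$ let $F_n(H)$ be the $R$-span of the products
$$\pi^j(h_1-1)\cdots(h_l-1)\qquad (j,l\ge0,\ 1\ne h_i\in H,\ sj+\textstyle\sum_i w(h_i)\ge n).$$
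Then $F_n(H)=RH$ for $n\le0$, and $F_i(H)F_j(H)\subseteq F_{i+j}(H)$.

For $H\ne1$ let $w$ be the least weight in $H$. Choose a subgroup $U$ of index $p$ in $H$ containing $H\cap Q_{w+1}$, and choose $g\in H\setminus U$. All elements of $H\setminus U$ have weight $w$. Let $\gamma(a):=gag^{-1}$ for $a\in RU$, and let $S:=RU[y]$ be the skew polynomial ring with $ya=\gamma(a)y$. Let $\tau:S\to RH$ be the epimorphism that fixes $RU$ and maps $y$ to $g$. Put
$$Y:=y-1,\qquad S_n:=\sum_{a\ge0}F_{n-aw}(U)\,Y^a .$$
\end{notation}

\begin{lemma}\label{ore}
$S_iS_j\subseteq S_{i+j}$ and $\tau(S_n)=F_n(H)$.
\end{lemma}

\begin{proof}
The automorphism $\gamma$ preserves weights. For $1\ne u\in U$ we have
$$\gamma(u-1)-(u-1)=(gug^{-1}u^{-1}-1)u\in F_{w(u)+w}(U).$$
The rule $\gamma(ab)-ab=(\gamma(a)-a)\gamma(b)+a(\gamma(b)-b)$ now gives $\gamma(a)-a\in F_{n+w}(U)$ for all $a\in F_n(U)$. Since $Ya=\gamma(a)Y+\gamma(a)-a$, we get $YS_n\subseteq S_{n+w}$, and the first assertion follows.

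Clearly $\tau(S_n)\subseteq F_n(H)$. For $h=ug^a\in H\setminus U$ with $0<a<p$, the element $h-1$ is the image of $(u-1)y^a+(y^a-1)\in S_w$. So $h-1\in\tau(S_{w(h)})$ for every $1\ne h\in H$, and the other inclusion follows from the first assertion.
\end{proof}

The following proposition is the main tool of this paper. It continues the radical filtration of $RQ$ into $KQ$.

\begin{prop}\label{key}
Let $|Q|=p^d$ and $\fj:=J(RQ)$. There are left $RQ$-submodules $N_0\supseteq N_1\supseteq\ldots$ of $KQ$ such that for $0\le k\le d$
\begin{itemize}
\item[(a)] $\fj N_k\subseteq N_{k+1}$,
\item[(b)] $N_k\cap RQ=\fj^k$,
\item[(c)] every $x\in KQ$ with $\fj^{d-k}x\subseteq RQ$ lies in $RQ+N_k$.
\end{itemize}
\end{prop}

\begin{proof}
We use Notation \ref{filt} with $s=1$ and $Q_i:=Q\cap(1+\fj^i)$. The commutator condition is clear. The power condition holds because $1+h+\ldots+h^{p-1}\in\fj$ for all $h\in Q$. For this choice $F_n(Q)=\fj^n$ for $n\ge0$.

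By induction on $m$ we construct, for every $H\le Q$ of order $p^m$, a descending chain of left $RH$-submodules $N_k(H)\subseteq KH$, $k\in\Z$, such that for all $i,k\in\Z$
\begin{itemize}
\item[(a$'$)] $F_i(H)N_k(H)\subseteq N_{k+i}(H)$,
\item[(b$'$)] $N_k(H)\cap RH=F_k(H)$,
\item[(c$'$)] $F_{m-k}(H)x\subseteq RH$ implies $x\in RH+N_k(H)$, for $x\in KH$.
\end{itemize}
For $H=1$ take $N_k(H)=\pi^kR$.

Let $H\ne1$. Let $\cH_k$ be the $R$-module of all left $RU$-linear maps $f:S\to KU$ with
$$f(\ker\tau)\subseteq RU\quad\mbox{and}\quad f(S_i)\subseteq N_{i+k-1}(U)\ \mbox{ for all } i\in\Z .$$
Define
$$T(f):=\sum_{j=0}^{p-1}g^{-j}f(y^j)\in KH,\qquad N_k(H):=T(\cH_k)+F_k(H).$$
These $R$-modules form a descending chain.

(a$'$) The ring $S$ acts on maps by $(vf)(u):=f(uv)$, and $S_i\cH_k\subseteq\cH_{k+i}$ by Lemma \ref{ore}. For $a\in RU$ we have $f(y^ja)=g^jag^{-j}f(y^j)$, hence $T(af)=aT(f)$. This shows $F_i(U)N_k(H)\subseteq N_{k+i}(H)$.

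Now put $\rho:=y^p-g^p\in\ker\tau$, where $g^p$ is regarded as an element of $U$. Then
$$\rho=Y^p+\sum_{i=1}^{p-1}\binom pi Y^i-(g^p-1)\in S_{w+1}.$$
So $f(\rho)\in RU\cap N_{k+w}(U)=F_{k+w}(U)$ for $f\in\cH_k$. In the difference $T(yf)-gT(f)$ all terms but two cancel, leaving $g^{1-p}f(y^p)-gf(1)=g^{1-p}f(\rho)$. Therefore
$$(g-1)T(f)=T(Yf)-g^{1-p}f(\rho)\in N_{k+w}(H).$$
Since $F_i(H)=\sum_aF_{i-aw}(U)(g-1)^a$, this proves (a$'$). The case $i=0$ shows that $N_k(H)$ is an $RH$-module.

(b$'$) Let $f\in\cH_k$ with $T(f)\in RH$. Then $f(y^j)\in RU$ for $0\le j<p$. Since $S=\ker\tau+\sum_{j<p}RUy^j$, we get $f(S)\subseteq RU$. By (b$'$) for $U$ it follows that $f(1)\in F_{k-1}(U)$ and $f(Y^a)\in F_k(U)$ for $a\ge1$. Hence
$$T(f)\equiv\Big(\sum_{j=0}^{p-1}g^{-j}\Big)f(1)\pmod{F_k(H)}.$$
The sum in brackets lies in $F_1(H)$, so $T(f)\in F_k(H)$.

(c$'$) Let $\pr:KH\to KU$ be the projection along the other cosets of $U$. Given $x$ as in (c$'$), put $x_a:=\pr((g-1)^ax)$ for $a\ge0$. Then
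$$F_{m-k-aw}(U)\,x_a\subseteq\pr(F_{m-k}(H)x)\subseteq RU .$$
By (c$'$) for $U$ there is $x_a'\in N_{k-1+aw}(U)$ with $x_a'\equiv x_a$ modulo $RU$. Let $f$ be the left $RU$-linear map with $f(Y^a)=x_a'$. By (a$'$) for $U$ it maps $S_i$ into $N_{i+k-1}(U)$. Moreover $f(v)\equiv\pr(\tau(v)x)$ modulo $RU$ for all $v\in S$. So $f\in\cH_k$ and
$$T(f)\equiv\sum_{j=0}^{p-1} g^{-j}\pr(g^jx)=x\pmod{RH}.\qedhere$$
\end{proof}

\section{The first $d$ steps of the radical idealizer chain}

\begin{definition}\label{normal}
Let $Q$ be a finite $p$-subgroup of the unit group of $\Lambda$, and let $\fj:=J(RQ)$. We call $Q$ {\sf normal in $\Lambda$} if $\Lambda$ is free as a left and as a right $RQ$-module and $\Lambda\fj=\fj\Lambda$.
\end{definition}

A normal $p$-subgroup $Q$ of a finite group $G$ is normal in $RG$. Its image in any block of $RG$ is isomorphic to $Q$ and normal in that block, because projective modules over the local ring $RQ$ are free. Further examples are the orders $RQ\otimes_R\Lambda'$ with $\Lambda'$ arbitrary.

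In this section $\Lambda$ is symmetric, $Q$ is normal in $\Lambda$ of order $p^d$, and
$$M_n:=(J^n)^{\#}.$$
The ideal $\Lambda\fj$ is pro-nilpotent and hence lies in $J$.

\begin{lemma}\label{selfinj}
The algebra $\overline\Lambda:=\Lambda/\Lambda\fj$ is self-injective.
\end{lemma}

\begin{proof}
The algebra $C:=\Lambda/\pi\Lambda$ is symmetric. The vector space dual of $\overline\Lambda$ is an injective left $\overline\Lambda$-module, and it is isomorphic to $(\fj C)^{\perp}=\{x\in C\mid x\fj=0\}$. As $C$ is a free right module over $(R/\pi R)Q$, this annihilator is $C\sum_{q\in Q}q\cong C/C\fj=\overline\Lambda$.
\end{proof}

\begin{prop}\label{split}
For $0\le n\le d$ one has
$$M_n=\Lambda+\{x\in M_n\mid J^nx\subseteq J^d\}.$$
\end{prop}

\begin{proof}
Let $(u_i)$ be a basis of the right $RQ$-module $\Lambda$. With $N_k$ as in Proposition \ref{key}, consider the left $\Lambda$-modules $\cN_k:=\Lambda N_k=\bigoplus_iu_iN_k$. For $0\le k\le d$ we have
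$$\fj\cN_k=\Lambda\fj N_k\subseteq\cN_{k+1},\qquad \cN_k\cap\Lambda=\Lambda\fj^k .$$
If $x=\sum u_ix_i\in M_n$ with $x_i\in KQ$, then $x_i\fj^n\subseteq RQ$. By (\ref{dual}) for $RQ$ this means $\fj^nx_i\subseteq RQ$. Hence
\begin{equation}\label{cover}
M_n\subseteq\Lambda+\cN_{d-n}\qquad(0\le n\le d).
\end{equation}
It therefore suffices to show that $J^nx\subseteq J^d$ for all $x\in M_n\cap\cN_{d-n}$. We use induction on $n$. For $n=0$ we have $x\in\Lambda\fj^d\subseteq J^d$.

Let $n\ge1$ and $k:=d-n$. The quotient $V:=\cN_k/\cN_{k+1}$ is a $\overline\Lambda$-module. Its submodule
$$W:=(\Lambda\fj^k+\cN_{k+1})/\cN_{k+1}\cong\Lambda\otimes_{RQ}(\fj^k/\fj^{k+1})$$
is free over $\overline\Lambda$. By Lemma \ref{selfinj} it has a complement $W'$ in $V$. Write $x=v+x'$, where $v\in\Lambda\fj^k$ and $x'\in\cN_k$ maps into $W'$. Then $x'\in M_n$, and (\ref{cover}) gives
$$Jx'\subseteq M_{n-1}\cap\cN_k\subseteq(\Lambda+\cN_{k+1})\cap\cN_k=\Lambda\fj^k+\cN_{k+1}.$$
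So the image of $Jx'$ lies in $W\cap W'=0$, that is, $Jx'\subseteq M_{n-1}\cap\cN_{k+1}$. By induction $J^nx'\subseteq J^d$. Finally $J^nv\subseteq J^{n+k}=J^d$.
\end{proof}

\begin{theorem}\label{main}
Let $\Lambda$ be a symmetric order with a normal subgroup of order $p^d$. Then
$$\Lambda_n=(J^n)^{\#}=\Id(J^n)\quad\mbox{for } 0\le n\le d.$$
For $n<d$ one has moreover $\Lambda_{n+1}=O_l(J_n)=O_r(J_n)$, $\Lambda_n=\Lambda+J_n$ and $J_n=\{x\in\Lambda_n\mid J^nx\subseteq J^{n+1}\}$.
\end{theorem}

\begin{proof}
The hypothesis passes to the opposite order, so Proposition \ref{split} also holds with $xJ^n$ in place of $J^nx$. Thus $J^nM_n=M_nJ^n=J^n$ for $n\le d$. By (\ref{dual}) we have $\Id(J^n)\subseteq M_n$, so $M_n=\Id(J^n)$ is an order.

Let $n<d$ and $L:=\{x\in M_n\mid J^nx\subseteq J^{n+1}\}$. This is the annihilator of the right $M_n$-module $J^n/J^{n+1}$, hence a two-sided ideal of $M_n$. It contains $J$, and $M_n=\Lambda+L$ by Proposition \ref{split}. So $M_n/L$ is semisimple. For large $i$ we have $J^nL^i\subseteq J^{n+i}\subseteq\pi\Lambda$, that is, $L^i\subseteq\pi M_n$. Therefore $L=J(M_n)$. By symmetry also $L=\{x\in M_n\mid xJ^n\subseteq J^{n+1}\}$.

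If $x\in L$ and $z\in M_{n+1}$, then $J^nxz\subseteq J^{n+1}M_{n+1}=J^{n+1}$, so $xz\in L$. Conversely, if $z\in O_r(L)$, then $J^{n+1}z\subseteq J^nLz\subseteq J^nL\subseteq\Lambda$, so $z\in M_{n+1}$. Hence $O_r(L)=M_{n+1}$, and in the same way $O_l(L)=M_{n+1}$. Since $M_0=\Lambda$, the theorem follows by induction on $n$.
\end{proof}

\begin{kor}
Let $\Lambda$ be $RG$ or a block of $RG$, where $G$ is a finite group with $|O_p(G)|=p^d$. Then the left, right and two-sided radical idealizer chains of $\Lambda$ agree in the first $d$ steps, and $\Lambda_n/\Lambda$ is dual to $\Lambda/J^n$ for $n\le d$.
\end{kor}

For a $p$-group $G$ of order at least $p^2$ and $R=\Z_p$, the case $n=2$ gives the index $[\Lambda_2:\Lambda]=p^2|G/\Phi(G)|$ of \cite[Corollary 8.2]{Neb1}.

\begin{rem}\label{sharp}
Let $\Lambda=\Z_pG$.

(i) Let $Q\trianglelefteq G$ have order $p^d$, and suppose that $G/Q$ has a $p$-block of defect zero. This holds if $Q$ is a Sylow subgroup. Let $\epsilon$ be the corresponding central idempotent of $\Q_pG$. Then $J\epsilon=p\Lambda\epsilon$ and $p^d\epsilon\in\Lambda$, so $p^{d-n}\epsilon\in(J^n)^{\#}$. For $n>d$ this element is not integral. Hence $\Lambda_n=(J^n)^{\#}$ holds if and only if $n\le d$.

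(ii) Let $G=PSL_2(q)$, where $p$ is odd and divides $q+1$. The permutation lattice on the projective line is projective, say isomorphic to $\Lambda f$ with $f^2=f$. Its reduction modulo $p$ has three composition factors, of dimensions $1,q-1,1$. So $J^3f\subseteq p\Lambda$, and $(J^3)^{\#}$ contains the non-integral element $p^{-1}f$. Thus the formula fails at $n=3$ for principal blocks of arbitrarily large defect.
\end{rem}

\section{The radical idealizer length of $p$-groups}

From now on $G$ has order $p^d>1$ and $\Lambda=\Z_pG$, with augmentation ideal $I$. The form $\phi(x,y)$ is the coefficient of $1$ in $xy$.

\begin{rem}
The results on the length hold for every finite group $G\rtimes E$ with normal Sylow $p$-subgroup $G$. Indeed, each $J_n$ is $E$-invariant, and the order $\bigoplus_{t\in E}\Lambda_nt$ has radical $\bigoplus_t J_nt$ by Maschke's theorem. The idealizer of this radical is $\bigoplus_t\Lambda_{n+1}t$. So $\lr(\Z_p[G\rtimes E])=\lr(\Z_pG)$.
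\end{rem}

The {\sf Jennings series} of $G$ consists of the subgroups $D_n=G\cap(1+I^n+p\Lambda)$. By \cite{Jen} (see also \cite[Chapter VIII]{HuB}) it satisfies
$$D_1=G,\quad D_n=[D_{n-1},G]\,D_{\lceil n/p\rceil}^p,\quad [D_i,D_j]\le D_{i+j},\quad D_i^p\le D_{pi}.$$
In particular $D_2=\Phi(G)$, and the series is compatible with quotients and direct products. Its {\sf length} $c(G)$ is the largest $c$ with $D_c\ne1$. The group $D_{c(G)}$ is central and elementary Abelian. If $G$ has an element of order $p^a$, then $c(G)\ge p^{a-1}$.

\begin{notation}
Let $\chi\ne1$ be an irreducible character of $G$, and let $\epsilon_\chi$ be the corresponding central primitive idempotent of $\Q_pG$. The field $\Q_p(\chi)$ is totally ramified. Let $\wp_\chi$ be its prime ideal and $\wp_\chi^{\delta_\chi}$ its different. Write
$$\chi(1)=p^{h_\chi},\qquad e_\chi:=[\Q_p(\chi):\Q_p]=(p-1)p^{b_\chi-1},$$
$$c_\chi:=c(G/\ker\chi),\qquad\kappa_\chi:=e_\chi(d-h_\chi)-\delta_\chi-1 .$$
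The index $\chi$ is omitted when it is clear. We define
$$\ell(G):=1+\max_{\chi\ne1}\left\lfloor\frac{(p-1)\,c_\chi\,\kappa_\chi}{e_\chi}\right\rfloor .$$
\end{notation}

The dual of a hereditary order $\Gamma$ in a central simple algebra over a $p$-adic field, with respect to the reduced trace, is $\wp^{-1}J(\Gamma)$. For a hereditary order $\Gamma$ in $\Q_pG$ this gives Jacobinski's formula (\cite[Satz 10.7]{Jac}, cf.\ \cite[Theorem 4.5]{Neb1})
\begin{equation}\label{cond}
\Gamma^{\#}\epsilon_\chi=\wp_\chi^{\kappa_\chi}J(\Gamma\epsilon_\chi).
\end{equation}
From now on $\Gamma$ is the head order of $\Lambda$. By the structure theory of hereditary orders \cite[Section 39]{Rei}, there is an integer $t_\chi$ with
$$\wp_\chi\Gamma\epsilon_\chi=J(\Gamma\epsilon_\chi)^{t_\chi},\qquad 1\le t_\chi\le\chi(1).$$

\begin{lemma}\label{speed}
$p\epsilon_\chi\in J^{(p-1)c_\chi}\epsilon_\chi$. In particular $(p-1)c_\chi\le t_\chi e_\chi\le\chi(1)e_\chi$.
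\end{lemma}

\begin{proof}
For the first assertion we may assume that $\chi$ is faithful. Let $1\ne z\in D_c$ and $\lambda:=(z-1)\epsilon$. Since $z\epsilon$ is a central primitive $p$-th root of unity, $p\Lambda\epsilon=\lambda^{p-1}\Lambda$. From $z-1\in I^c+pI$ we get $\lambda\Lambda\subseteq I^c\epsilon+\lambda I$. By Nakayama's lemma $\lambda\in I^c\epsilon$, and the first assertion follows. The second follows from $J\subseteq J(\Gamma)$ and $p\Gamma\epsilon=J(\Gamma\epsilon)^{te}$.
\end{proof}

\begin{theorem}\label{bounds}
For every finite $p$-group $G\ne1$,
$$\ell(G)\le\lr(\Z_pG)\le1+\max_{\chi\ne1}t_\chi\kappa_\chi\le1+\max_{\chi\ne1}\chi(1)\kappa_\chi .$$
\end{theorem}

\begin{proof}
By (\ref{cond}) we have $\Gamma^{\#}\epsilon_\chi=J(\Gamma\epsilon_\chi)^{t_\chi\kappa_\chi+1}$. Since $\Lambda$ is local and $\Gamma\ne\Lambda$, the ideal $\Gamma^{\#}$ of $\Lambda$ lies in $J\subseteq J(\Gamma)$. So $\kappa_\chi\ge0$. In the component of the trivial character, $\Gamma^{\#}$ is $p^d\Z_p$. A linear character of order $p$ has $t\kappa+1=(p-1)(d-1)+1\ge d$, so the trivial character may be ignored. The upper bounds now follow from Lemma \ref{upper}.

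Let $l:=\lr(\Lambda)$. Lemma \ref{product} gives $J^l\epsilon\subseteq J(\Gamma\epsilon)^{t\kappa+1}$. Raising this to the power $(p-1)c$ and using Lemma \ref{speed}, we get $p^l\epsilon\in J(\Gamma\epsilon)^{(p-1)c(t\kappa+1)}$. Hence $lte\ge(p-1)c(t\kappa+1)$, and so $l>(p-1)c\kappa/e$.
\end{proof}

To evaluate the bounds, recall that $\Q_p(\zeta_{p^b})$ has different exponent $p^{b-1}(b(p-1)-1)$ (\cite[Prop.\ 2.1]{Was}). For odd $p$ one has $\Q_p(\chi)=\Q_p(\zeta_{p^b})$. For $p=2$, the conductor-discriminant formula \cite[Theorem 3.11]{Was} shows that $\delta_\chi$ is at least this number. Indeed, among the Dirichlet characters of $2$-power conductor, the $e_\chi$ characters modulo $2^b$ have the smallest conductors. With $\beta$ as in (\ref{beta}) this yields
\begin{equation}\label{kappa}
\chi(1)\kappa_\chi+1\le\beta(h+b)-\chi(1)+1,
\end{equation}
with equality if $\Q_p(\chi)=\Q_p(\zeta_{p^b})$. Also $e_\chi\chi(1)^2<|G|$, so $2h+b\le d$. Finally
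\begin{equation}\label{diff}
\beta(m)-\beta(m-1)=(p-1)^2p^{m-2}(d-m)\ge0\qquad(2\le m\le d).
\end{equation}
If $G$ is Abelian, then $h=0$ and $c_\chi=p^{b-1}$. So both bounds equal $\beta(a)$, and we recover (\ref{beta}).

\begin{theorem}\label{meta}
Let $p$ be odd and let $G$ be metacyclic of order $p^d$ and exponent $p^a$. Let $n_0$ be the least degree of an irreducible character $\chi$ for which $G/\ker\chi$ has exponent $p^a$. Then
$$\lr(\Z_pG)=\ell(G)=(d-a)(p^a-p^{a-1})+p^{a-1}-(n_0-1).$$
\end{theorem}

\begin{proof}
Let $\chi\ne1$ and $\overline G:=G/\ker\chi=\langle x,y\rangle$ with $\langle x\rangle$ normal. We claim that $\overline G$ has an element of order at least $p^{h+b}$. This is clear if $\overline G$ is Abelian, so assume that it is not.

The centralizer of $x$ is an Abelian normal subgroup $C=\langle x,y^q\rangle$ of index $q$, and $y^q$ is central. A constituent $\psi$ of $\chi_{|C}$ is faithful on $\langle x\rangle$, because all subgroups of $\langle x\rangle$ are normal. So its inertia group is $C$, the character $\chi$ is induced from $\psi$, and $q=p^h$. Let $x$ and $y^q$ have orders $p^i$ and $p^j$. The group $\overline G/C$ acts on $\psi(x)$ as the Galois group of $\Q(\zeta_{p^i})$ over $\Q(\zeta_{p^{i-h}})$. Hence $\chi(x^uy^{qv})$ is $\psi(y^q)^v$ times the trace of $\psi(x)^u$ in this extension, and $\chi$ vanishes outside $C$. So $b\le\max(i-h,j)$, and $x$ or $y$ has order at least $p^{h+b}$.

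Now $c_\chi\ge p^{h+b-1}$, and Lemma \ref{speed} forces $(p-1)c_\chi=\chi(1)e_\chi$. In particular $\overline G$ has exponent exactly $p^{h+b}$. By Theorem \ref{bounds} and (\ref{kappa}),
$$\lr(\Z_pG)=\ell(G)=\max_{\chi\ne1}\big(\beta(h_\chi+b_\chi)-\chi(1)+1\big).$$
The largest value of $h_\chi+b_\chi$ is $a$. If $a=1$ or $a=d$, then $G$ is Abelian and we are done. Otherwise (\ref{diff}) gives $\beta(a)-\beta(a-1)\ge p^{a-1}\ge n_0$. So the maximum is attained at a character with $h_\chi+b_\chi=a$.
\end{proof}

\section{The last term of the Jennings series}

Next we determine one direct summand of a later order in the chain. It is a non-commutative version of the blowing up of the radical in the sense of \cite{Lip}.

\begin{notation}\label{blow}
Let $c:=c(G)$ and $Z:=D_c$, and assume that
$$Z\subseteq1+J^c .$$
Fix a subgroup $Z_0$ of index $p$ in $Z$ and an element $z\in Z\setminus Z_0$. Writing $\widehat X$ for the sum of the elements of $X$, put
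$$\eta:=\widehat{Z_0}/|Z_0|-\widehat Z/|Z|,\qquad\cO:=\Z_pZ\eta\cong\Z_p[\zeta_p],\qquad\lambda:=(z-1)\eta .$$
Choose $g_1,\ldots,g_d\in G$ with weights $w_1\le\ldots\le w_d=c$ such that the elements of weight $i$ map onto a basis of $D_i/D_{i+1}$. Let $g_1,\ldots,g_m$ be those of weight less than $c$, and put $X_j:=g_j-1$. The products $X^\alpha:=X_m^{\alpha_m}\cdots X_1^{\alpha_1}\eta$ with $0\le\alpha_j<p$ form an $\cO$-basis of $\Lambda\eta$. With $w(\alpha):=\sum_j\alpha_jw_j$ define
$$P_n:=\bigoplus_\alpha\lambda^{\lceil(n-w(\alpha))/c\rceil}\cO X^\alpha\quad(n\in\Z),\qquad r:=(p-1)\Big(\sum_{j=1}^dw_j-c\Big)+1 .$$
Duals of lattices in $\A\eta$ are taken inside $\A\eta$.
\end{notation}

\begin{lemma}\label{Pn}
\begin{itemize}
\item[(i)] $J^n\eta=\Lambda\eta\cap P_n$ for $n\ge0$, and $J^n\eta=P_n$ for large $n$.
\item[(ii)] $\lambda P_n=P_{n+c}$, $P_iP_j=P_{i+j}$ and $JP_n=P_nJ=P_{n+1}$. In particular $P_0$ is an order containing $\Lambda\eta$.
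\item[(iii)] $P_n^{\#}=P_{r-n}$ and $(\Lambda\eta+P_1)^{\#}\subseteq J^{r-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By assumption $\lambda\in J^c\eta$, so $p\eta\in J^{(p-1)c}\eta$. Since $X_j\in I^{w_j}+p\Lambda$, also $X_j\eta\in J^{w_j}\eta$. Hence $\Lambda\eta\cap P_n\subseteq J^n\eta$.

For the converse we use Notation \ref{filt} for the Jennings series, with $s=(p-1)c$. Let $G_j:=\langle g_j,\ldots,g_d\rangle$ and $G_{d+1}:=1$. Lemma \ref{ore} gives
$$F_n(G_j)=\sum_{a\ge0}F_{n-aw_j}(G_{j+1})X_j^a .$$
We have $X_j^p=(g_j^p-1)-\sum_{i=1}^{p-1}\binom piX_j^i$, where $g_j^p-1\in F_{pw_j}(G_{j+1})$ and $p\in F_{(p-1)w_j}(G_{j+1})$. So the terms with $a<p$ suffice. Thus $F_n(G)$ is spanned by the elements $p^iX_d^{\alpha_d}\cdots X_1^{\alpha_1}$ with $\alpha_j<p$ and $si+\sum\alpha_jw_j\ge n$. As $p\eta\in\lambda^{p-1}\cO$ and $X_j\eta\in\lambda\cO$ for $j>m$, we get $J^n\eta\subseteq F_n(G)\eta\subseteq P_n$. For large $n$ one has $P_n\subseteq\Lambda\eta$.

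(ii) The first equality is clear from the definition. The others hold for large indices by (i), and then for all indices because $\lambda$ is central.

(iii) Let $|Z_0|=p^k$, and put
$$\theta:=\widehat{Z_0}(z-1)=p^k\lambda,\qquad\mu:=c+(p-1)ck,\qquad\sigma:=(p-1)(w_1+\ldots+w_m).$$
Then $\theta P_n=P_{n+\mu}$ and $r=\mu+\sigma-c+1$. Since $\Lambda$ is free over $\Z_pZ$, we have $(\Lambda\eta)^{\#}=\Lambda\cap\A\eta=\theta\Lambda$.

The lattice $P_{\sigma-c+1}=\bigoplus_\alpha\lambda^{\lfloor(\sigma-w(\alpha))/c\rfloor}\cO X^\alpha$ lies in $\Lambda\eta$. So $P_r=\theta P_{\sigma-c+1}$ is a $P_0$-ideal contained in $\Lambda$, and hence $P_r\subseteq P_0^{\#}$. The substitution $\alpha_j\mapsto p-1-\alpha_j$ shows that
$$\log_p[\theta\Lambda:P_r]=\sum_\alpha\left\lfloor\frac{\sigma-w(\alpha)}c\right\rfloor=\sum_\alpha\left\lfloor\frac{w(\alpha)}c\right\rfloor=\log_p[P_0:\Lambda\eta].$$
By duality $[P_0:\Lambda\eta]=[\theta\Lambda:P_0^{\#}]$, so $P_0^{\#}=P_r$. Now $x\in P_n^{\#}$ if and only if $xP_n\subseteq P_0^{\#}$, and therefore $P_n^{\#}=P_{r-n}$.

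Next we show that $\theta\in J^\mu$. The relation $z^p=1$ gives $p(z-1)\in(z-1)^p\Lambda$. For $u\in Z_0$ we have $1+u+\ldots+u^{p-1}\in(u-1)^{p-1}+p\Z_pZ$. So multiplication by this sum maps $(z-1)J^i$ into $(z-1)J^{i+(p-1)c}$. The element $\widehat{Z_0}$ is a product of $k$ such sums, and $z-1\in J^c$. Hence $\theta\in J^\mu$. Using (i) we conclude that
$$(\Lambda\eta+P_1)^{\#}=\theta\Lambda\cap P_{r-1}=\theta(\Lambda\eta\cap P_{\sigma-c})=\theta J^{\max(\sigma-c,0)}\subseteq J^{r-1}.\qedhere$$
\end{proof}

\begin{theorem}\label{blowup}
With Notation \ref{blow}, one has $\eta\in\Lambda_r$ and $\Lambda_r\eta=P_0$.
\end{theorem}

\begin{proof}
Let $n<r$. By Lemma \ref{product} and Lemma \ref{Pn} (iii),
$$\Lambda_n\eta\subseteq\Lambda\eta+P_1=\Z_p\eta+P_1 .$$
The right hand side is a local order with radical $P_1$, so $J_n\eta\subseteq P_1$. Moreover $\Lambda_n\cap P_1$ is a pro-nilpotent ideal of $\Lambda_n$ and hence lies in $J_n$.

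We have $P_r\subseteq\Lambda_0$. If $n<r$ and $P_{r-n}\subseteq\Lambda_n$, then
$$P_{r-n-1}J_n+J_nP_{r-n-1}\subseteq P_{r-n}\subseteq\Lambda_n\cap P_1\subseteq J_n,$$
so $P_{r-n-1}\subseteq\Lambda_{n+1}$. By induction $P_0\subseteq\Lambda_r$.

Conversely let $x\in\Lambda_r$. Then $xP_1=xJP_0\subseteq J_{r-1}P_0\subseteq P_1$, and therefore $x\eta\in P_1P_{-1}=P_0$.
\end{proof}

\section{Groups of Jennings length 2 and extremal lengths}

For odd $p$ one has $c(G)=2$ if and only if $G$ has class 2 and exponent $p$. For $p=2$ the condition says that $\Phi(G)$ is non-trivial, central and elementary Abelian.

\begin{rem}\label{small}
Suppose that the Frattini subgroup of $\overline G:=G/\ker\chi$ has order $p$. Then $\overline G$ has class at most 2 and exponent at most $p^2$, and $\chi$ vanishes outside its cyclic center. So this center has order $p^b$ with $b\le2$, and
$$|\overline G|=p^{2h+b},\qquad\Q_p(\chi)=\Q_p(\zeta_{p^b}).$$
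All irreducible characters of $\overline G$ that are non-trivial on $\Phi(\overline G)$ are Galois conjugate to $\chi$. Moreover $c_\chi\ge2$, and $c_\chi\ge p$ if $b=2$. Finally
$$\kappa_\chi=\begin{cases}(p-1)(d-h-1)&\mbox{if } b=1,\\ (p-1)(p(d-h-2)+1)&\mbox{if } b=2.\end{cases}$$
\end{rem}

\begin{theorem}\label{two}
Let $c(G)=2$, and let $p^{h_0}$ be the least degree of an irreducible character that is non-trivial on $\Phi(G)$. Put $\iota:=1$ if $p=2$ and no such character of degree $p^{h_0}$ is rational valued, and $\iota:=0$ otherwise. Then
$$\lr(\Z_pG)=\ell(G)=2(p-1)(d-1-h_0)+1-\iota .$$
The head order is $\bigoplus_\epsilon\Id(J^n\epsilon)$ for large $n$, where $\epsilon$ runs through the central primitive idempotents of $\Q_pG$.
\end{theorem}

\begin{proof}
To prove $\lr(\Z_pG)=\ell(G)$ it suffices, by Theorem \ref{bounds}, to show that $t_\chi e_\chi=(p-1)c_\chi$ for all $\chi\ne1$. If $\chi$ is trivial on $\Phi(G)$, then $\Lambda\epsilon_\chi$ is a discrete valuation ring. In this case the equality and the description of the head order are clear.

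Let $\chi$ be non-trivial on $Z=\Phi(G)$, and put $\epsilon:=\epsilon_\chi$. The map $g\mapsto g-1+J^2$ is a homomorphism into the elementary Abelian group $J/J^2$. So $Z\subseteq1+J^2$, and Theorem \ref{blowup} applies with $Z_0:=Z\cap\ker\chi$. It gives $P_0\epsilon\subseteq\Gamma\epsilon$ and $P_1\epsilon\subseteq J(\Gamma\epsilon)$.

The group $\overline G:=G/\ker\chi$ is as in Remark \ref{small}, with $c(\overline G)=2$. We mark the objects belonging to $\overline G$ by a bar. Then $\overline\eta=\epsilon$ and $\overline r-1=(p-1)(2h+b-1)$. By Lemma \ref{Pn} (i) and (ii) we have $\overline P_n=P_n\epsilon$ for all $n$. We claim that
\begin{equation}\label{match}
\wp^{\overline\kappa}\,\overline P_0=\overline P_{\overline r-1}.
\end{equation}
If $b=1$, then $\wp\overline P_0=\lambda\overline P_0=\overline P_2$ and $\overline\kappa=(p-1)h$, which gives (\ref{match}). If $b=2$, then $p=2$ and $\overline\kappa=2h+1$. Here $\wp$ is generated by $(u-1)\epsilon\in\overline P_1$, where $u\in\overline G$ is central of order 4. Since $\wp^2\overline P_0=2\overline P_0=\overline P_2$, the inverse of this generator lies in $\overline P_{-1}$. So $\wp\overline P_0=\overline P_1$, and (\ref{match}) holds again.

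Taking duals with respect to the form of $\overline G$, we get from (\ref{cond}) and (\ref{match})
$$\wp^{\overline\kappa}J(\Gamma\epsilon)=(\Gamma\epsilon)^{\#}\subseteq\overline P_0^{\#}=\wp^{\overline\kappa}\,\overline P_1\subseteq\wp^{\overline\kappa}J(\Gamma\epsilon).$$
Hence $\Gamma\epsilon=\overline P_0=\Id(J^n\epsilon)$ for large $n$, and $J(\Gamma\epsilon)=\overline P_1$. As $p\overline P_0=\overline P_{2(p-1)}$, we obtain $t_\chi e_\chi=2(p-1)$.

By Remark \ref{small}, the character $\chi$ contributes $2(p-1)(d-1-h)+1$ to $\ell(G)$ if $b=1$, and $2(d-1-h)$ if $b=2$. Since $2h+b\le d$, this is at least the contribution $(p-1)(d-1)+1$ of a linear character of order $p$. The formula follows.
\end{proof}

\begin{theorem}\label{extremal}
For every group $G$ of order $p^d>1$,
$$(p-1)(d-1)+1\le\lr(\Z_pG)\le p^{d-1}.$$
\begin{itemize}
\item[(i)] The lower bound is attained if and only if $G$ is elementary Abelian, or $G\cong C_{p^2}$, or $p$ is odd and $G$ is extraspecial of exponent $p$, or $p=2$, $|\Phi(G)|=2$ and $Z(G)$ is cyclic.
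\item[(ii)] The upper bound is attained if and only if $G\cong C_{p^d}$ or $G\cong C_{p^{d-1}}\times C_p$.
\item[(iii)] For $d\ge3$, the largest length of a non-Abelian group of order $p^d$ is $p^{d-1}-p+1$.
\end{itemize}
\end{theorem}

\begin{proof}
A linear character of order $p$ gives $\ell(G)\ge(p-1)(d-1)+1$. The groups listed in (i) attain this value, by (\ref{beta}) and Theorem \ref{two}.

Conversely, suppose that $G$ attains it and is not elementary Abelian. Then $G$ has a quotient whose Frattini subgroup has order $p$. So it has a character $\chi$ as in Remark \ref{small}. If $b=1$, then
$$\ell(G)-1\ge c_\chi(p-1)(d-h-1)\ge(p-1)(d-1),$$
and equality forces $c_\chi=2$ and $d=2h+1$. If $b=2$, then $c_\chi\geq p$ gives
$$\ell(G)-1\ge(p-1)(p(d-h-2)+1)\ge(p-1)(d-1),$$
and equality forces $d=2h+2$, together with $p=2$ or $h=0$. In both cases $\chi$ is faithful and $G$ is in the list.

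For $j\ge0$ we have
$$p^{d-1}-\beta(d-j)=p^{d-j-1}\big(p^j-1-(p-1)j\big).$$
The bracket vanishes for $j\le1$ and is at least $(p-1)^2$ for $j\ge2$. By (\ref{beta}) this proves the upper bound and (ii) for Abelian groups.

Let $G$ be non-Abelian. Then $G/G'$ is not cyclic, so its linear characters have $b\le d-2$. Hence the right hand side of (\ref{kappa}) is at most $p^{d-1}-p+1$, for linear as well as for non-linear $\chi$. By Theorem \ref{bounds} this bounds the length.

Finally consider $\langle x,y\mid x^{p^{d-1}}=y^p=1,\ x^y=x^{1+p^{d-2}}\rangle$. This group has a faithful irreducible character of degree $p$ with field $\Q_p(\zeta_{p^{d-2}})$, and $c_\chi\ge p^{d-2}$. So $\ell(G)\ge p\kappa_\chi+1=p^{d-1}-p+1$.
\end{proof}

\section{Groups of length greater than $\ell(G)$}

Let $U_n$ be the group of upper unitriangular $n\times n$ matrices over $\F_p$. Its Jennings series is its lower central series. This series has length $n-1$, and its last term is the center, which has order $p$.

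\begin{theorem}\label{counter}
Fix a prime $p$ and $c\ge3$, and let $G_m:=U_{c+1}\times U_c\times C_p^m$. Then
$$\liminf_{m\to\infty}\frac{\lr(\Z_pG_m)}{\ell(G_m)}\ge\frac{c^2-2c+2}{c}>c-2 .$$
In particular $\lr(\Z_pG)/\ell(G)$ is unbounded on the class of finite $p$-groups.
\end{theorem}

\begin{proof}
Below, $O(1)$ denotes quantities bounded independently of $m$. Let $G=G_m$. We have $c(G)=c$ and $\kappa_\chi\le de_\chi$ for all $\chi$, so
\begin{equation}\label{ellm}
\ell(G)\le(p-1)cm+O(1).
\end{equation}
The group $Z=D_c=Z(U_{c+1})$ is generated by a commutator of length $c$ and hence lies in $1+I^c$. So Notation \ref{blow} applies, with $Z_0=1$ and $r=(p-1)m+O(1)$.

Fix an irreducible character of $U_{c+1}\times U_c$ that is non-trivial on the centers of both factors, and let $\chi$ be its inflation to $G$. Then $\kappa_\chi/e_\chi=m+O(1)$, and $\epsilon:=\epsilon_\chi$ satisfies $\epsilon\eta=\epsilon$. If $z'$ generates $Z(U_c)$, then $(z'-1)\Lambda\epsilon=\lambda\Lambda\epsilon$.

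Let $\fa$ be the ideal of $\Lambda$ generated by the augmentation ideal of $\Z_pU_c$. Since $U_c$ is a direct factor of $G$, we have $\fa J=J\fa$. By Lemma \ref{Pn} it follows that $\fa P_n=P_n\fa$ for all $n$. Therefore
$$\fb:=\fa P_{-1}\epsilon$$
is a two-sided ideal of $P_0\epsilon$. It commutes with all $P_n$, and $\fb^i=\fa^iP_{-i}\epsilon$.

Apply Lemma \ref{Pn} to the group $U_c$, whose Jennings length is $c-1$. It yields a constant $k_0$ with $\fa^{(c-1)k}\epsilon\subseteq\lambda^{k-k_0}\Lambda\epsilon$ for all $k$. So $\fb^{(c-1)k}\subseteq P_{k-ck_0}\epsilon$, and $\fb$ is pro-nilpotent. By Theorem \ref{blowup} we conclude that $\fb\subseteq J_r\epsilon$. On the other hand $z'-1\in\fa^{c-1}$, so
\begin{equation}\label{slow}
\fb^{c-1}\supseteq\lambda P_{1-c}\epsilon=P_1\epsilon .
\end{equation}

Let $n:=\max(r,\lr(\Lambda))$, so that $\Lambda_n=\Gamma$. Lemma \ref{product} gives $J^rJ_r^{n-r}\subseteq\Gamma^{\#}$. With (\ref{cond}) we get
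$$P_r\fb^{n-r}\subseteq\Gamma^{\#}\epsilon\subseteq\wp^{\kappa}\Gamma\epsilon .$$
By (\ref{slow}), the $(c-1)$-th power of the left hand side contains $P_v\epsilon$, where $v:=r(c-1)+n-r$. Moreover $P_v^{(p-1)c}=p^vP_0$. Hence $p^v\epsilon\in\wp^{(p-1)c(c-1)\kappa}\Gamma\epsilon$, that is, $v\ge(p-1)c(c-1)\kappa/e$. This gives
$$n\ge(p-1)c(c-1)\frac{\kappa}{e}-(c-2)r=(p-1)(c^2-2c+2)\,m+O(1).$$
For large $m$ the right hand side exceeds $r$, so $n=\lr(\Lambda)$. Comparison with (\ref{ellm}) proves the theorem.
\end{proof}

\begin{thebibliography}{CGHPU}
\small

\bibitem[BeZ]{BeZ} H. Benz, H. Zassenhaus, \"Uber verschr\"ankte Produktordnungen. J. Number Theory 20 (1985), 282--298.

\bibitem[CPW]{CPW} G. Cliff, W. Plesken, A. Weiss, Order-theoretic properties of the center of a block. Proc. Sympos. Pure Math. 47, Part 1 (1987), 413--420.

\bibitem[CGHPU]{CGHPU} A. Corso, S. Goto, C. Huneke, C. Polini, B. Ulrich, Iterated socles and integral dependence in regular rings. arXiv:1409.5481.

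\bibitem[ENS]{ENS} Y. El Maazouz, G. Nebe, M. Stanojkovski, Bolytrope orders. arXiv:2111.11244.

\bibitem[GKMP]{GKMP} S. Goto, S. Kimura, N. Matsuoka, T. T. Phuong, Quasi-socle ideals in local rings with Gorenstein tangent cones. arXiv:0710.1387.

\bibitem[GMT]{GMT} S. Goto, N. Matsuoka, R. Takahashi, Quasi-socle ideals in a Gorenstein local ring. arXiv:math/0612333.

\bibitem[HuB]{HuB} B. Huppert, N. Blackburn, Finite Groups II. Springer, 1982.

\bibitem[Jac]{Jac} H. Jacobinski, Maximalordnungen und erbliche Ordnungen. Vorlesungen aus dem Fachbereich Mathematik der Universit\"at Essen, Heft 6, 1981.

\bibitem[Jen]{Jen} S. A. Jennings, The structure of the group ring of a $p$-group over a modular field. Trans. Amer. Math. Soc. 50 (1941), 175--185.

\bibitem[Laz]{Laz} M. Lazard, Groupes analytiques $p$-adiques. Publ. Math. IH\'ES 26 (1965).

\bibitem[Lip]{Lip} J. Lipman, Stable ideals and Arf rings. Amer. J. Math. 93 (1971), 649--685.

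\bibitem[Neb1]{Neb1} G. Nebe, On the radical idealizer chain of symmetric orders. arXiv:math/0310191.

\bibitem[Neb2]{Neb2} G. Nebe, On blocks with cyclic defect group and their head orders. arXiv:math/0311044.

\bibitem[Rei]{Rei} I. Reiner, Maximal Orders. Academic Press, 1975.

\bibitem[Was]{Was} L. C. Washington, Introduction to Cyclotomic Fields. Springer, 1982.

\end{thebibliography}

\end{document}
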